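\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[inverse medium problems with one internal datum]{Global uniqueness and Lipschitz stability\\ for Helmholtz and Maxwell inverse medium problems\\ with one internal datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a medium from the energy density of one complex-valued wave, which is the quantitative step of thermoacoustic tomography. For the Helmholtz equation with absorption or with an impedance condition, every nonzero illumination determines a bounded measurable coefficient that is known near the boundary. A global two-sided Lipschitz estimate holds in a natural weighted norm, even if the wave has zeros. For Maxwell's system, one explicit illumination, independent of the medium, determines every smooth positive conductivity with loss tangent less than one. If the conductivity is known near one boundary point, the Lipschitz estimate holds for an open and dense set of illuminations, and the threshold one cannot be raised in this result.

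\medskip
\noindent
{\bf Mathematics subject classification :} 35R30, 35J05, 35Q61.

\smallskip
\noindent
{\bf Key words :} Helmholtz equation, Maxwell's equations, thermoacoustic tomography, internal data, Lipschitz stability, unique continuation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded Lipschitz domain of $\mathbb{R}^n$, $n\ge 2$, $\Gamma$ is its boundary and $\nu$ is the outer unit normal. Given $0<v_0\le V_0$ and $\delta>0$, put
\[
\mathscr V=\{V\in L^\infty(\Omega);\; v_0\le V\le V_0\},\qquad
\Omega_\delta=\{x\in\Omega;\; \mathrm{dist}(x,\Gamma)<\delta\}.
\]
Fix a real $q_0\in L^\infty(\Omega)$ and $\zeta\in\mathbb C$ with $\im\zeta\ge0$. For $V\in\mathscr V$, let $u_V\in H^1(\Omega)$ solve
\begin{equation}\label{helm}
\Delta u+(q_0+\zeta V)u=0\quad\text{in }\Omega
\end{equation}
with one of the following conditions on $\Gamma$:
\begin{align}
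u&=h\in H^{1/2}(\Gamma), &&\text{where we assume }\im\zeta>0,\tag{D}\\
\partial_\nu u-i\kappa u&=h\in L^2(\Gamma), &&\text{where }\kappa>0\text{ is a constant}.\tag{R}
\end{align}
The illumination $h\ne0$ is complex-valued. We measure its oscillation by the ratio $F(h)=\|h\|_{H^{1/2}}/\|h\|_{L^2}$ in case (D), and $F(h)=\|h\|_{L^2}/\|h\|_{H^{-1/2}}$ in case (R). Our first problem is to recover $V$ from the single function
\[
I_V=V|u_V|^2 .
\]

The choice $q_0=0$, $\zeta=1$ comes from microwave imaging by elastic deformation \cite{ACGRT}. For this model with Dirichlet data, uniqueness goes back to Triki \cite{Tr}. Alessandrini \cite{Al} and Choulli and Triki \cite{CT1,CT2} obtained stability estimates that allow $u_V$ to vanish. The paper \cite{CT2}, which asks how well-posedness depends on the boundary data, is our starting point. These estimates concern real fields, for which the data give $V^{1/2}u_V$ up to a sign. Once energy is absorbed or radiated the field is complex, and a whole phase function is missing from the data.

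The choice $\zeta=i$ is the scalar model of thermoacoustic tomography. Bal, Ren, Uhlmann and Zhou \cite{BRUZ} treated it for illuminations close to traces of complex geometric optics solutions. Ammari, Garnier, Jing and Nguyen \cite{AGJN} found an inversion formula that uses $n+1$ well-chosen illuminations and combinations of them. With one illumination, they inverted the linearized problem when the absorption is small and the field has no zeros. We prove that any illumination will do.

\begin{theorem}\label{T1}
Let $F>0$. In both cases {\rm (D)} and {\rm (R)} there are $C>0$ and $\mu>0$, depending only on $\Omega,q_0,\zeta,\kappa,v_0,V_0,\delta$ and $F$, with the following property. If $h\ne 0$, $F(h)\le F$, and $V,\tilde V\in\mathscr V$ coincide in $\Omega_\delta$, then
\begin{equation}\label{lip}
C^{-1}\big\|I_V^{1/2}-I_{\tilde V}^{1/2}\big\|_{L^2(\Omega)}\le
\big\|I_V^{1/2}(V-\tilde V)\big\|_{L^2(\Omega)}\le
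C\big\|I_V^{1/2}-I_{\tilde V}^{1/2}\big\|_{L^2(\Omega)}
\end{equation}
and
\begin{equation}\label{hold}
\|V-\tilde V\|_{L^2(\Omega)}\le C\left(\frac{\|I_V-I_{\tilde V}\|_{L^1(\Omega)}}{\|I_V\|_{L^1(\Omega)}}\right)^{\mu}.
\end{equation}
\end{theorem}

The coefficients need not be small, smooth or close to each other, and no derivative of the data is used. When $I_V\ge c>0$, which can be read off the data, \eqref{lip} gives $\|V-\tilde V\|_{L^2}\le Cc^{-1}\|I_V-I_{\tilde V}\|_{L^2}$.

We turn to the physical model. Whenever Maxwell's system is considered, $n=3$, $\Gamma$ is $C^\infty$, and $\varepsilon\in C^\infty(\overline\Omega)$ is known and positive. For a positive conductivity $\sigma\in C(\overline\Omega)$ and a complex tangential field $h$ of class $C^1$, let $E_\sigma\in H(\curl,\Omega)$ solve
\begin{equation}\label{max}
\curl\curl E=(\varepsilon+i\sigma)E\ \text{ in }\Omega,\qquad E_T=h\ \text{ on }\Gamma,
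\end{equation}
where $E_T$ is the tangential part of $E$. The datum is $I_\sigma=\sigma|E_\sigma|^2$. The frequency has been absorbed in $\varepsilon$ and $\sigma$, so that $\sigma/\varepsilon$ is the loss tangent of the medium.

It was shown in \cite{BRUZ} that one well-chosen illumination determines a sufficiently small conductivity. Bal and Zhou \cite{BZ} proved that four well-chosen illuminations make the linearized problem for the pair $(\varepsilon,\sigma)$ elliptic, with injectivity near analytic media or in small domains. They also computed the principal symbol for one illumination. It is elliptic if $\sigma<\varepsilon$ and $E\ne0$, and it can be hyperbolic if $\sigma>\varepsilon$. The next two theorems are global results for the nonlinear problem in the whole range $\sigma<\varepsilon$, with no hypothesis on the zeros of the field.

\begin{theorem}\label{T2} $(\textrm{uniqueness})$
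Let $h_0$ be a smooth tangential field, possibly zero, $\gamma_0$ a nonempty open subset of $\Gamma$, $r\ge1$ an integer and $\eta>0$. There is an explicit tangential field $h$, independent of the coefficients, with $h=h_0$ outside $\gamma_0$ and $\|h-h_0\|_{C^r(\Gamma)}<\eta$, for which the following holds. If $\sigma,\tilde\sigma\in C^\infty(\overline\Omega)$ are positive, $\sigma<\varepsilon$ on $\overline\Omega$ and $I_\sigma=I_{\tilde\sigma}$, then $\sigma=\tilde\sigma$.
\end{theorem}

Here the conductivity is not assumed to be known anywhere, and no boundary measurement is made. For stability, fix $K>0$, $\lambda>0$, $\sigma_*\in C^\infty(\overline\Omega)$ and an arbitrarily small ball $O$ centered on $\Gamma$. Set
\[
\mathscr M=\{\sigma\in C^{3,1}(\overline\Omega);\; \|\sigma\|_{C^{3,1}}\le K,\ K^{-1}\le\sigma\le\lambda\varepsilon,\ \sigma=\sigma_*\text{ in }O\cap\Omega\}.
\]

\begin{theorem}\label{T3} $(\textrm{stability})$
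Let $\lambda<1$. For every $h$ in an open and dense subset of the space of $C^\infty$ tangential fields there is $C>0$, locally uniform in $h$, such that for all $\sigma,\tilde\sigma\in\mathscr M$
\begin{equation}\label{lipM}
C^{-1}\big\|I_\sigma^{1/2}-I_{\tilde\sigma}^{1/2}\big\|_{L^2(\Omega)}\le
\big\|I_\sigma^{1/2}(\sigma-\tilde\sigma)\big\|_{L^2(\Omega)}\le
C\big\|I_\sigma^{1/2}-I_{\tilde\sigma}^{1/2}\big\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

Our last result accounts for the hypotheses above.

\begin{theorem}\label{T4}
Let $\varepsilon$ and $\sigma$ be positive constants.

\noindent
{\rm (1)} For every integer $\ell\ge0$ there are a ball $\Omega$ and a smooth $\tilde\sigma\not\equiv\sigma$, equal to $\sigma$ on $\Gamma$ and uniformly as close to $\sigma$ as desired, with the following properties. For \eqref{helm} and {\rm (D)}, with $q_0=\varepsilon$ and $\zeta=i$, the coefficients $\sigma$ and $\tilde\sigma$ give the same datum for every spherical harmonic $h$ of degree $\ell$. If $n=3$ and $\ell\ge1$, they also give the same datum for \eqref{max}, for all $h$ in a space of dimension $2\ell+1$.

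\noindent
{\rm (2)} Let $\sigma>\varepsilon$ and let $\omega\Subset\Omega$ be a ball. For all $h$ in a nonempty $C^1$-open set, there is no $C$ such that the second inequality in \eqref{lipM} holds for every positive $\tilde\sigma=\sigma+s$ with $s\in C_0^\infty(\omega)$ and $\|s\|_{C^4}\le 1/C$.
\end{theorem}

By (1), the condition $V=\tilde V$ on $\Gamma$ used in \cite{CT2} would not be enough in Theorem \ref{T1}, and Theorem \ref{T2} does not extend to all illuminations. By (2), which rests on the symbol of \cite{BZ}, Theorem \ref{T3} is false for every $\lambda>1$.

Some questions remain open. Our constants are obtained by compactness and are not explicit. Theorem \ref{T2} uses that $h$ is less regular than the coefficients, and we claim no estimate in that setting. We do not know whether uniqueness persists when $\sigma>\varepsilon$, nor whether \eqref{lipM} holds for every $h\neq 0$ when $\sigma$ is known near all of $\Gamma$.

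Section 2 contains the two ingredients of the proofs: the recovery of the missing phase at the boundary, and its propagation to the interior. (See \cite{JP} for phase retrieval in the case of the free Helmholtz equation.) The four theorems are proved in Section 3. Appendix A contains the Carleman argument for a unique continuation theorem stated in Section 2.

\section{Phase recovery and unique continuation}

We write $z\cdot w=\sum z_jw_j$, without conjugation, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. The first lemma is classical.

\begin{lemma}\label{ucp}
Let $D$ be a domain and let $w\in H^2_{\rm loc}(D;\mathbb C^d)$ satisfy $|\Delta w|\le C(|w|+|\nabla w|)$ a.e. Then either $w\equiv0$ or $w\ne0$ a.e.
\end{lemma}

Indeed, at a density point $x$ of $\{w=0\}$, the inequalities of H\"older, Sobolev and Caccioppoli give $\|w\|_{L^2(B(x,r))}\le o(1)\|w\|_{L^2(B(x,2r))}$, as in \cite{FG}. So $x$ is a zero of infinite order, and the strong unique continuation theorem \cite{Ar} applies.

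The second lemma lets us compare two equations without dividing by the field.

\begin{lemma}\label{alg}
For $a,\tilde a>0$ and $z,\tilde z\in\mathbb C^d$,
\[
|az-\tilde a\tilde z|\le\sqrt{a\tilde a}\,|z-\tilde z|+\big(\sqrt a+\sqrt{\tilde a}\big)\big|\sqrt a|z|-\sqrt{\tilde a}|\tilde z|\big|.
\]
\end{lemma}

\begin{proof}
Choose $z'$ on a half-line from $0$ containing $\tilde z$, with $\tilde a|z'|^2=a|z|^2$. Expanding the squares shows that $|az-\tilde az'|=\sqrt{a\tilde a}\,|z-z'|$. Hence
\[
|az-\tilde a\tilde z|\le \sqrt{a\tilde a}\,|z-\tilde z|+\big(\sqrt{a\tilde a}+\tilde a\big)|z'-\tilde z|,
\]
and $\sqrt{\tilde a}\,|z'-\tilde z|=\big|\sqrt a|z|-\sqrt{\tilde a}|\tilde z|\big|$.
\end{proof}

Two waves have the same modulus exactly when their mean $m$ and their difference $v$ satisfy $\re(m\bar v)=0$. The relative phase is then constant along the energy current, and dissipation forces this current to cross $\Gamma$. The next proposition makes this precise.

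\begin{proposition}\label{phase}
Let $h\ne0$, let $V,\tilde V\in\mathscr V$ coincide in $\Omega_\delta$, and put $m=(u_V+u_{\tilde V})/2$ and $q=q_0+\zeta V$. Let $v\in H^1(\Omega)$ satisfy the same boundary condition with $h$ replaced by $0$. Assume that $\Delta v\in L^2(\Omega)$ and
\begin{gather}
|\Delta m|\le C|m|,\quad |\Delta v|\le C|v|\quad\text{in }\Omega,\label{p1}\\
\Delta v+qv=0,\quad \re(m\bar v)=0\quad\text{in }\Omega_\delta.\label{p2}
\end{gather}
Then $v=0$.
\end{proposition}

\begin{proof}
Suppose that $v\not\equiv0$. Since $h\ne0$, also $m\not\equiv0$. By Lemma \ref{ucp}, both functions are nonzero a.e. Note that $\Delta m+qm=0$ in $\Omega_\delta$.

\textbf{Step 1.} For $t>0$ put
\[
G_t=\frac{t|m|^2}{t|m|^2+|v|^2},
\]
with $G_t=0$ where $m=v=0$. As a function of $(m,v)\in\mathbb C^2$, $G_tm$ is homogeneous of degree one and smooth off the origin, hence Lipschitz. Thus $G_tm\in H^1(\Omega)$, and its trace is the same function of the traces of $m$ and $v$. We claim that
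\begin{equation}\label{flux}
\lim_{t\to0}\im\langle\partial_\nu m,G_tm\rangle=0,
\end{equation}
where the bracket extends the inner product of $L^2(\Gamma)$.

Both $m$ and $v$ belong to $W^{2,p}_{\rm loc}(\Omega_\delta)$ for all $p<\infty$. On the open subset of $\Omega_\delta$ where $m\ne0$ we have $v=i\theta m$ with $\theta$ real. The identity $m\Delta v=v\Delta m$ becomes $\Delta\theta+2m^{-1}\nabla m\cdot\nabla\theta=0$, and its imaginary part is
\[
\mathbf j\cdot\nabla\theta=0,\qquad\text{where }\mathbf j=\im(\bar m\nabla m).
\]
As $G_t=t/(t+\theta^2)$, we get $\mathbf j\cdot\nabla G_t=0$ on that set. Let $\chi$ be smooth and real, equal to $1$ near $\Gamma$ and to $0$ near $\Omega\setminus\Omega_\delta$. Since $\nabla m=0$ a.e. on $\{m=0\}$, Green's formula gives
\begin{align*}
\im\langle\partial_\nu m,G_tm\rangle
&=\im\int_\Omega\big(\nabla m\cdot\nabla(\chi G_t\bar m)-q\chi G_t|m|^2\big)dx\\
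&=\int_\Omega G_t\big(\mathbf j\cdot\nabla\chi-\chi|m|^2\im q\big)dx .
\end{align*}
Now $0\le G_t\le1$ and $G_t\to0$ a.e., so \eqref{flux} follows. The same argument applies with $m$ and $v$ exchanged.

\textbf{Step 2.} In case (D), the trace of $G_tm$ is $h$ for every $t$. But
\[
\im\langle\partial_\nu m,h\rangle=-\frac{\im\zeta}{2}\int_\Omega(I_V+I_{\tilde V})dx<0,
\]
which contradicts \eqref{flux}.

\textbf{Step 3.} In case (R), \eqref{flux} and its counterpart for $v$ read
\begin{equation}\label{r1}
\int_{\Gamma\cap\{v=0\}}\big(\kappa|m|^2+\im(h\bar m)\big)dS=0,\qquad
\int_{\Gamma\cap\{m=0\}}|v|^2dS=0 .
\end{equation}
Let $\phi\in C_0^\infty(\mathbb R^n)$ be real and vanish near $\Omega\setminus\Omega_\delta$. Test the equation of $m$ with $\phi v$ and that of $v$ with $\phi m$, add, and take real parts. Since $\re(m\bar v)=0$ in $\Omega_\delta$, what remains is
\[
2\int_\Omega\phi\re(\nabla m\cdot\nabla\bar v)dx=\int_\Gamma\phi\re(h\bar v)dS .
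\]
The measures $dx$ and $dS$ are mutually singular, so $\re(h\bar v)=0$ a.e. on $\Gamma$. Therefore, on $\Gamma\cap\{v\ne0\}$, both $h$ and $m$ are real multiples of $iv$, and $\im(h\bar m)=0$ there. On the other hand, testing the equations of $u_V$ and $u_{\tilde V}$ with the solutions themselves gives
\[
-\int_\Gamma\im(h\bar m)dS\ge\frac\kappa2\int_\Gamma\big(|u_V|^2+|u_{\tilde V}|^2\big)dS\ge\kappa\int_\Gamma|m|^2dS .
\]
By the first identity in \eqref{r1}, the left side equals $\kappa\int_{\Gamma\cap\{v=0\}}|m|^2dS$. Hence $m=0$ a.e. on $\Gamma\cap\{v\ne0\}$, and the second identity in \eqref{r1} yields $v=0$ on $\Gamma$. Then $\partial_\nu v=0$ as well. The extension of $v$ by zero satisfies $|\Delta v|\le C|v|$ in $\mathbb R^n$, so $v\equiv0$ by Lemma \ref{ucp}. This is a contradiction.
\end{proof}

The rest of this section concerns \eqref{max}. This problem is well posed by the Lax--Milgram lemma, uniformly for $\sigma$ between two positive constants. Put $q=\varepsilon+i\sigma$ and $\tilde q=\varepsilon+i\tilde\sigma$. From $\dv(qE)=0$ we obtain
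\begin{equation}\label{ell}
\dv E=-E\cdot\nabla\log q,\qquad \Delta E=-qE-\nabla(E\cdot\nabla\log q).
\end{equation}
If $\sigma\in C^{3,1}(\overline\Omega)$, elliptic regularity gives $E\in C^3(\Omega)$. The bounds on compact subsets are uniform for $\sigma\in\mathscr M$ and $h$ bounded in $C^1$. By Lemma \ref{ucp}, $E\ne0$ a.e. when $h\ne0$.

The difference of two fields with equal data solves a Maxwell system whose constitutive law is only real-linear. We need the following result on such systems, which is proved in Appendix A.

\begin{theorem}\label{local}
Let $D\subset\mathbb R^3$ be a domain, $q\in C^2(D;\mathbb C\setminus\{0\})$ and $e,b\in C^2(D;\mathbb C^3)$. Assume that, everywhere in $D$,
\begin{equation}\label{symb}
|\xi|^2+\re\big[iq^{-1}(e\cdot\xi)(\bar b\cdot\xi)\big]>0,\qquad \xi\in\mathbb R^3\setminus\{0\}.
\end{equation}
If $W\in H_{\rm loc}(\curl,D)$ solves
\begin{equation}\label{sys}
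\curl\curl W=qW+i\re(\bar b\cdot W)\,e
\end{equation}
and vanishes on a nonempty open set, then $W=0$.
\end{theorem}

In our application the coefficients degenerate on the zero set of the field, and this set may disconnect $\Omega$. The next proposition shows that it can be crossed. The case $\eta=0$ is the linearized problem.

\begin{proposition}\label{global}
Let $h\ne0$ and let $\sigma,\tilde\sigma\in C^{3,1}(\overline\Omega)$ be positive, with $\sigma<\varepsilon$ and $I_\sigma=I_{\tilde\sigma}$. Write $E=E_\sigma$ and $\tilde E=E_{\tilde\sigma}$. Let $W\in H(\curl,\Omega)$ satisfy $E-\tilde E=\eta W$ for some constant $\eta\ge0$, and
\begin{equation}\label{diff}
\curl\curl W=\tilde qW-i\tilde\sigma\,\frac{\re\big(\overline{(E+\tilde E)}\cdot W\big)}{|E|^2}\,E\quad\text{in }\Omega .
\end{equation}
If $W$ vanishes on a nonempty open set, then $W=0$.
\end{proposition}

\begin{proof}
The set $Z=\{E=0\}=\{\tilde E=0\}$ is closed in $\Omega$ and has measure zero. Let $U$ be the largest open subset of $\Omega$ on which $W=0$ a.e. In $U$ we have $E=\tilde E$, hence $\sigma=\tilde\sigma$. Let $x_0\in\Omega\cap\partial U$.

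We first show that there is no factorization
\begin{equation}\label{fact}
E=te,\quad\tilde E=t\tilde e\quad\text{near }x_0,\qquad t\text{ real},\quad e,\tilde e\in C^2,\quad e(x_0)\ne0 .
\end{equation}
If there were one, \eqref{diff} would take the form \eqref{sys} near $x_0$, with $\tilde q$ in place of $q$ and $b=-\tilde\sigma(e+\tilde e)/|e|^2$. Approaching $x_0$ from $U\setminus Z$, we find $\tilde e=e$ and $\tilde\sigma=\sigma$ at $x_0$. Since $\re(i/q)=\sigma/|q|^2$, the left side of \eqref{symb} at $x_0$ is
\begin{equation}\label{bz}
|\xi|^2-\frac{2\sigma^2}{\varepsilon^2+\sigma^2}\frac{|e\cdot\xi|^2}{|e|^2}\ \ge\ \frac{\varepsilon^2-\sigma^2}{\varepsilon^2+\sigma^2}|\xi|^2 .
\end{equation}
This is the symbol found in \cite{BZ}. Theorem \ref{local}, applied in a small ball around $x_0$, would give $x_0\in U$, which is false.

Taking $t=1$, we see that $\Omega\cap\partial U\subset Z$. Suppose next that $\nabla E(x_0)\ne0$. Let $t$ be one of the six real components of $E$, chosen so that $\nabla t(x_0)\ne0$. Complete $t$ to a system of $C^3$ coordinates and let $D$ be a small coordinate cube centered at $x_0$. Then $Z\cap D\subset\{t=0\}\cap D$. If these sets are equal, Taylor's formula in $t$ gives \eqref{fact}, one real component of $e$ being $1$. If they are not equal, $D\setminus Z$ is connected. It meets $U$ and does not meet $\partial U$, so it lies in $U$. Then $W=0$ a.e. in $D$, that is, $x_0\in U$. Both cases are impossible.

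Thus $E$ and $\nabla E$ vanish on $\Omega\cap\partial U$. The field $E'$ equal to $0$ in $U$ and to $E$ elsewhere is therefore in $C^{1,1}_{\rm loc}(\Omega)$. By \eqref{ell} it satisfies $|\Delta E'|\le C(|E'|+|\nabla E'|)$ a.e., because $D^2E'=0$ a.e. on $\{\nabla E'=0\}$. Lemma \ref{ucp} gives $E'=0$. Hence $\Omega\setminus U\subset Z$, and $W=0$ a.e.
\end{proof}

We now construct the illuminations. Probing the boundary with oscillating data goes back to Kohn and Vogelius \cite{KV}; here all the oscillations are placed in one datum. A different use of single generic inputs, for finite-dimensional classes of unknowns, can be found in \cite{ASS}.

Let $y=(y_1,y_2)$ be a chart of $\Gamma$, let $\chi\not\equiv0$ be a smooth real function with compact support in its domain, and put $\gamma=\{\chi\ne0\}$. For a smooth tangential field $h_0$ and integers $N\ge5$, $j_0\ge1$, define
\begin{equation}\label{illum}
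\begin{gathered}
h=h_0+\sum_{j\ge j_0}k_j^{-N}S_{k_j},\qquad k_j=2^{3^j},\\
S_k=\frac1k\Big[\nu\times\nabla_\Gamma\big(\chi e^{iky_1}+\chi e^{iky_2}\big)+\chi e^{2iky_1}\nabla_\Gamma y_1\Big].
\end{gathered}
\end{equation}
Since $\dv_\Gamma(\nu\times\nabla_\Gamma\,\cdot)=0$, both $S_k$ and $\dv_\Gamma S_k$ are $O(k^r)$ in $C^r$ and in $H^r$ for every $r\ge0$. Consequently the series converges in $C^{N-1}$, and
\begin{equation}\label{hreg}
h,\ \dv_\Gamma h\in H^{N-1/2}(\Gamma),\qquad \|h-h_0\|_{C^{N-1}(\Gamma)}\le C/k_{j_0}.
\end{equation}
Let $\mathcal A$ denote the algebra $H^{N+1/2}_{\rm loc}(\gamma)$.

\begin{lemma}\label{rough}
Let $h$ be given by \eqref{illum}. Let a real function $a$, a complex tangential field $b$ and a complex function $c$ belong to $\mathcal A$. If
\[
Q(h):=a|h|^2+\re(b\cdot h+c\dv_\Gamma h)\in\mathcal A,
\]
then $a$, $b$ and $c$ vanish on $\gamma$.
\end{lemma}

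\begin{proof}
Write $k=k_j$, and let $h_{<j}$ be obtained from $h$ by deleting the terms of index at least $j$. Both $h_{<j}$ and its surface divergence are $O(k_{j-1}^{1/2})=O(k^{1/6})$ in $H^{N+1/2}$. So $Q(h)-Q(h_{<j})=O(k^{1/3})$ in $\mathcal A$. For $\phi\in C_0^\infty(\gamma)$ and $\xi\in\mathbb R^2\setminus\{0\}$, the function $\phi e^{-ik\xi\cdot y}$ is $O(k^{-N-1/2})$ in $H^{-N-1/2}$. Therefore
\begin{equation}\label{osc}
k^N\int\phi\,e^{-ik\xi\cdot y}\big(Q(h)-Q(h_{<j})\big)dy=O(k^{-1/6}).
\end{equation}
On the other hand, $k^N(h-h_{<j})-S_k$ tends to $0$ uniformly, together with its surface divergence. With $T_l=\nu\times\nabla_\Gamma y_l$ and $b'=2a\bar h+b$, it follows that, locally uniformly in $\gamma$,
\[
k^N\big(Q(h)-Q(h_{<j})\big)=\re\Big[i\chi\Big(\sum_{l=1}^2b'\cdot T_l\,e^{iky_l}+2c|\nabla_\Gamma y_1|^2e^{2iky_1}\Big)\Big]+o(1).
\]
Insert this in \eqref{osc} with $\xi=(1,0)$, $(0,1)$ and $(2,0)$. The Riemann--Lebesgue lemma gives $b'\cdot T_1=b'\cdot T_2=c=0$. We have proved that $c=0$ and $b=-2a\bar h$.

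In particular $\re(aT_1\cdot h)\in\mathcal A$. What we have just proved, applied to the triple $(0,aT_1,0)$, gives $aT_1=0$. Hence $a=0$ and $b=0$.
\end{proof}

\begin{proposition}\label{bdry}
Let $h$ be given by \eqref{illum}. Let $\sigma,\tilde\sigma\in C^{3,1}(\overline\Omega)$ be positive, and smooth in a neighborhood $\mathcal O$ of $\gamma$ in $\overline\Omega$. Write $E=E_\sigma$, $\tilde E=E_{\tilde\sigma}$ and $M=(E+\tilde E)/2$. Then $E$ and $\tilde E$ are $C^3$ up to $\gamma$. Moreover, $W=\curl W=0$ and $\sigma=\tilde\sigma$ on $\gamma$ in each of the following cases.

\noindent
{\rm (1)} $I_\sigma=I_{\tilde\sigma}$ in $\mathcal O$, and $W=E-\tilde E$.

\noindent
{\rm (2)} $W\in C^\infty(\mathcal O)$, $W_T=0$ on $\gamma$, and $\sigma=\tilde\sigma$, $\re(\overline W\cdot M)=0$ in $\mathcal O$.
\end{proposition}

\begin{proof}
Sobolev spaces in this proof are local spaces near $\gamma$, up to the boundary. We use the following fact \cite[Corollary 2.15]{ABDG}, localized by cutoffs. If $X\in L^2$ has its curl and divergence in $H^{j-1}$, $j\geq 1$, and either its tangential or its normal trace is in $H^{j-1/2}$, then $X\in H^j$. Let $\rho$ be the signed distance to $\Gamma$, negative in $\Omega$. We extend $\nu$ as $\nabla\rho$ and write $X_\nu=X\cdot\nu$.

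\textbf{Step 1.} The field $\curl E$ has curl $qE$, divergence zero, and normal trace $-\dv_\Gamma(\nu\times h)\in H^{N-3/2}$. Applying the above fact alternately to $\curl E$ and $E$, with \eqref{ell} and \eqref{hreg}, we get $E\in H^N\subset C^3$. By \eqref{ell}, $\Delta E\in H^{N-1}$, so $\Delta E_\nu$ and $\Delta(\rho E)$ lie in $H^{N-1}$. On $\gamma$ we have $\rho E=0$, while the first identity in \eqref{ell} reads
\begin{equation}\label{neu}
\partial_\nu E_\nu=-\dv_\Gamma h-h\cdot\nabla_\Gamma\log q-(\dv\nu+\partial_\nu\log q)E_\nu .
\end{equation}
The right side is in $H^{N-1/2}$ by \eqref{hreg}. Regularity for the Dirichlet and Neumann problems gives
\begin{equation}\label{gain}
\rho E\in H^{N+1},\qquad E_\nu\in H^{N+1},\qquad E_\nu|_\gamma\in\mathcal A .
\end{equation}
The same is true of $\tilde E$.

\textbf{Step 2.} Put $s=\sigma-\tilde\sigma$. We claim that in both cases
\begin{equation}\label{both}
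s|E|^2+2\tilde\sigma\re(\overline W\cdot M)=0\ \text{ in }\mathcal O,\qquad s=0\ \text{ on }\gamma,\qquad W\in H^{N+2}.
\end{equation}
This is clear in case (2). In case (1), the first identity is a rewriting of $I_\sigma=I_{\tilde\sigma}$. On $\gamma$ it gives $s|h|^2=\tilde\sigma|\tilde E_\nu|^2-\sigma|E_\nu|^2\in\mathcal A$, so $s=0$ on $\gamma$ by Lemma \ref{rough}. Thus $\log q-\log\tilde q=\rho g$ with $g$ smooth, and
\[
\dv W+W\cdot\nabla\log\tilde q=-gE_\nu-\rho E\cdot\nabla g\in H^{N+1}
\]
by \eqref{gain}. The field $\curl W$ has curl $qE-\tilde q\tilde E\in H^N$, divergence zero and normal trace zero, so it lies in $H^{N+1}$. As $W_T=0$, we obtain first $W\in H^{N+1}$ and then $W\in H^{N+2}$.

\textbf{Step 3.} Divide the first identity in \eqref{both} by $2\tilde\sigma$ and take its normal derivative on $\gamma$:
\[
\frac{\partial_\nu s}{2\sigma}\big(|h|^2+|E_\nu|^2\big)+\re\Big(\overline{(\partial_\nu W)_T}\cdot h+\overline{\partial_\nu W_\nu}\,M_\nu+\overline{W_\nu}\,\partial_\nu M_\nu\Big)=0 .
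\]
The traces of $W$, $\nabla W$, $E_\nu$ and $\tilde E_\nu$ belong to $\mathcal A$, and $q=\tilde q$ on $\gamma$. Using \eqref{neu} for $E$ and $\tilde E$, we find that the hypothesis of Lemma \ref{rough} holds with
\[
a=\frac{\partial_\nu s}{2\sigma},\qquad b=\overline{(\partial_\nu W)_T}-\overline{W_\nu}\,\nabla_\Gamma\log q,\qquad c=-\overline{W_\nu}.
\]
Hence $W=0$ and $(\partial_\nu W)_T=0$ on $\gamma$. Then $\curl W=\nu\times\partial_\nu W=0$ on $\gamma$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
The homogeneous direct problem has only the zero solution. This follows from the imaginary part of Green's formula, together with Lemma \ref{ucp} in case (R). The Fredholm alternative gives existence. Since $\mathscr V$ is weak-$*$ compact and $H^1(\Omega)$ is compactly embedded in $L^2(\Omega)$, the usual contradiction argument bounds the solution in $H^1(\Omega)$ by the norms of $h$ and of an $L^2$ source term, uniformly in $V\in\mathscr V$.

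By homogeneity, we may assume that $h$ lies in the set $\mathscr H$ of illuminations for which the numerator of $F(h)$ is at most $1$ and the denominator is at least $1/F$. This set is weakly compact and does not contain $0$. If $V_j\to V$ weak-$*$ in $\mathscr V$ and $h_j\to h$ weakly in $\mathscr H$, the solutions converge weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ to the solution for $(V,h)$. We abbreviate $u=u_V$, $\tilde u=u_{\tilde V}$, $I=I_V$ and $\tilde I=I_{\tilde V}$.

\textbf{Step 1.} We prove that
\begin{equation}\label{key}
\|u-\tilde u\|\le C\|I^{1/2}-\tilde I^{1/2}\| .
\end{equation}
Otherwise there are admissible $V_j$, $\tilde V_j$ and $h_j\in\mathscr H$ such that
\[
\eta_j=\|u_j-\tilde u_j\|>0,\qquad r_j=\eta_j^{-1}\big|I_j^{1/2}-\tilde I_j^{1/2}\big|\to0\ \text{ in }L^2(\Omega).
\]
The numbers $\eta_j$ are bounded. Put $v_j=(u_j-\tilde u_j)/\eta_j$ and $m_j=(u_j+\tilde u_j)/2$. Lemma \ref{alg} with $z=u_j$ and $\tilde z=\pm\tilde u_j$ gives
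\begin{equation}\label{ineq}
|\Delta v_j|\le C(|v_j|+r_j),\qquad |\Delta m_j|\le C(|m_j|+\eta_jr_j).
\end{equation}
For both boundary conditions, $\|\nabla v_j\|^2=-\re\int_\Omega\bar v_j\Delta v_j\,dx\le C$.

Along a subsequence, $V_j$ and $\tilde V_j$ converge weak-$*$ to $V$ and $\tilde V$, and $h_j$ converges weakly to some $h\ne0$. Also $v_j\to v$ and $m_j\to m=(u_V+u_{\tilde V})/2$, weakly in $H^1$ and strongly in $L^2$, and their Laplacians converge weakly in $L^2$. Thus $\|v\|=1$, and $v$ satisfies the homogeneous boundary condition. By \eqref{ineq}, $|\int\phi\Delta v|\le C\int|\phi||v|$ for every $\phi\in L^2(\Omega)$, and likewise for $m$. This is \eqref{p1}. In $\Omega_\delta$ we have $V_j=\tilde V_j$, hence
\[
\Delta v_j+(q_0+\zeta V_j)v_j=0,\qquad 2V_j|\re(m_j\bar v_j)|=r_j\big(I_j^{1/2}+\tilde I_j^{1/2}\big).
\]
The last expression tends to $0$ in $L^1$, so \eqref{p2} holds. Proposition \ref{phase} gives $v=0$, a contradiction.

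\textbf{Step 2.} The second inequality in \eqref{lip} follows from \eqref{key}, Lemma \ref{alg} and the identity
\[
(V-\tilde V)u=(Vu-\tilde V\tilde u)-\tilde V(u-\tilde u).
\]
For the first one, note that $u-\tilde u$ solves the direct problem for $\tilde V$ with source $-\zeta(V-\tilde V)u$ and zero boundary data. So $\|u-\tilde u\|\le C\|(V-\tilde V)u\|$, while $|I^{1/2}-\tilde I^{1/2}|\le C(|V-\tilde V||u|+|u-\tilde u|)$.

\textbf{Step 3.} We remove the weight as in \cite[Section 4]{Al}. The solutions $u$, for $(V,h)\in\mathscr V\times\mathscr H$, form a compact subset of $L^2(\Omega)\setminus\{0\}$. By Lemma \ref{ucp}, their norms on balls of a given radius contained in $\Omega$ have a positive lower bound. The doubling inequality \cite{GL}, valid for complex solutions of $|\Delta u|\le C|u|$ by \cite{LNW}, then gives
\[
\|u\|_{L^2(B(x,2r))}\le C\|u\|_{L^2(B(x,r))},\qquad x\in\Omega\setminus\Omega_{\delta/2},\quad 0<r\le r_0,
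\]
with uniform $C$ and $r_0$. By local boundedness of solutions, the supremum of $|u|^2$ on such a ball is at most a constant times its mean. So $|u|^2$ is locally a Muckenhoupt weight \cite{CF}, and $\int_{\Omega\setminus\Omega_\delta}|u|^{-\beta}dx\le C$ with uniform $\beta>0$ and $C$. Splitting $\Omega\setminus\Omega_\delta$ according to whether $|u|\ge t$, and using \eqref{lip}, we get
\[
\|V-\tilde V\|^2\le t^{-2}\|(V-\tilde V)u\|^2+Ct^\beta\le C\big(t^{-2}\|I-\tilde I\|_{L^1(\Omega)}+t^\beta\big),\qquad t>0 .
\]
Since $\|I\|_{L^1(\Omega)}\le C$, optimizing in $t$ gives \eqref{hold} with $\mu=\beta/(2\beta+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $h$ as in \eqref{illum}, with $\chi$ supported in $\gamma_0$, $N=\max(5,r+1)$ and $j_0$ large. By \eqref{hreg}, $\|h-h_0\|_{C^r}<\eta$. Suppose that $I_\sigma=I_{\tilde\sigma}$ and put $W=E-\tilde E$. Then
\[
\curl\curl W=\tilde qW+i(\sigma-\tilde\sigma)E,\qquad
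(\sigma-\tilde\sigma)|E|^2=-\tilde\sigma\re\big(\overline{(E+\tilde E)}\cdot W\big),
\]
so $W$ solves \eqref{diff}. By Proposition \ref{bdry}, $W=\curl W=0$ and $\sigma=\tilde\sigma$ on $\gamma$.

Lemma \ref{rough} with $(a,b,c)=(1,0,0)$ shows that $h(x_0)\ne0$ for some $x_0\in\gamma$. Extend $\tilde q$, $e=E$ and $b=-\tilde\sigma(E+\tilde E)/|E|^2$ to $C^2$ functions in a small ball centered at $x_0$, and extend $W$ by zero outside $\Omega$. Then \eqref{sys} holds in this ball with $\tilde q$ in place of $q$, and \eqref{symb} holds by \eqref{bz} and continuity. Theorem \ref{local} gives $W=0$ near $x_0$, and Proposition \ref{global} gives $W=0$ in $\Omega$. As $E\ne0$ a.e., we conclude that $\sigma=\tilde\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathscr G$ be the set of $C^1$ tangential fields that have a $C^1$-neighborhood in which
\begin{equation}\label{keyM}
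\|E_\sigma-E_{\tilde\sigma}\|\le C\|I_\sigma^{1/2}-I_{\tilde\sigma}^{1/2}\|,\qquad\sigma,\tilde\sigma\in\mathscr M,
\end{equation}
holds with one constant $C$. This set is open, and \eqref{keyM} implies \eqref{lipM} exactly as in Step 2 of the proof of Theorem \ref{T1}.

It suffices to show that $\mathscr G$ contains every $h$ of the form \eqref{illum} with $\chi$ supported in $O$. Indeed, the partial sums of the series are then eventually in $\mathscr G$. They are smooth, and for large $j_0$ they are as close as we wish in $C^{N-1}$ to $h_0$, where $h_0$ and $N$ are arbitrary.

Suppose that such an $h$ is not in $\mathscr G$, and put $\|X\|_\varepsilon=\|\varepsilon^{1/2}X\|$. There are illuminations converging to $h$ in $C^1$, and $\sigma_j,\tilde\sigma_j\in\mathscr M$, whose fields and data satisfy
\[
\eta_j=\|E_j-\tilde E_j\|_\varepsilon>0,\qquad r_j=\eta_j^{-1}\big|I_j^{1/2}-\tilde I_j^{1/2}\big|\to0\ \text{ in }L^2(\Omega).
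\]
Along a subsequence, $\sigma_j\to\sigma$ and $\tilde\sigma_j\to\tilde\sigma$ in $C^3(\overline\Omega)$, with limits in $\mathscr M$. The fields converge in $H(\curl,\Omega)$, and locally uniformly, to the fields $E$ and $\tilde E$ with illumination $h$. Hence $\eta_j$ tends to some $\eta\ge0$, and $I_\sigma=I_{\tilde\sigma}$.

\textbf{Step 1.} The fields $W_j=(E_j-\tilde E_j)/\eta_j$ have zero tangential trace and $\|W_j\|_\varepsilon=1$. With $D_j=(\sigma_jE_j-\tilde\sigma_j\tilde E_j)/\eta_j$, Lemma \ref{alg} gives
\begin{equation}\label{Wj}
\curl\curl W_j=\varepsilon W_j+iD_j,\qquad |D_j|\le\lambda\varepsilon|W_j|+Cr_j .
\end{equation}
Testing with $W_j$ shows that the sequence is bounded in $H(\curl,\Omega)$. We may assume that it converges weakly to some $W$. Then $W_T=0$ and $E-\tilde E=\eta W$.

Although $H(\curl,\Omega)$ is not compactly embedded in $L^2(\Omega)$, we claim that $W\ne0$. Write
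\[
W_j=\nabla\pi_j+Y_j,\qquad \pi_j\in H^1_0(\Omega),\qquad \dv(\varepsilon Y_j)=0 .
\]
This decomposition is orthogonal for $\|\cdot\|_\varepsilon$. The fields $Y_j$ have zero tangential trace and bounded curl and divergence, so they are bounded in $H^1(\Omega)$. If $W=0$, then $Y_j\to0$ weakly, hence strongly in $L^2$, and $\|\nabla\pi_j\|_\varepsilon\to1$. But testing \eqref{Wj} with $\nabla\pi_j$ gives
\[
\|\nabla\pi_j\|_\varepsilon^2=\Big|\int_\Omega D_j\cdot\nabla\bar\pi_j\,dx\Big|\le(\lambda+o(1))\|\nabla\pi_j\|_\varepsilon .
\]
Since $\lambda<1$, the claim follows.

\textbf{Step 2.} The fields $X_j=D_j-\tilde\sigma_jW_j=\eta_j^{-1}(\sigma_j-\tilde\sigma_j)E_j$ are bounded in $L^2$ and vanish in $O\cap\Omega$. If $X$ is a weak limit of them, then $\curl\curl W=\tilde qW+iX$. Moreover
\[
|E_j|^2X_j+\tilde\sigma_j\re\big(\overline{(E_j+\tilde E_j)}\cdot W_j\big)E_j=\eta_j^{-1}(I_j-\tilde I_j)E_j ,
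\]
and the right side tends to $0$ in $L^2_{\rm loc}(\Omega)$. Passing to the limit, and recalling that $E\ne0$ a.e., we see that $W$ solves \eqref{diff}. As $X=0$ in $O\cap\Omega$, we also get
\[
\curl\curl W=(\varepsilon+i\sigma_*)W,\qquad \re\big(\overline{(E+\tilde E)}\cdot W\big)=0\qquad\text{in }O\cap\Omega .
\]
Since $W_T=0$, the bootstrap in Step 1 of the proof of Proposition \ref{bdry} shows that $W$ is smooth in $O\cap\overline\Omega$. By case (2) of that proposition, $W=\curl W=0$ on $\gamma$. Extend $W$ by zero across $\gamma$ and apply Theorem \ref{local} with $e=b=0$: the field $W$ vanishes on a nonempty open subset of $\Omega$. Proposition \ref{global} now gives $W=0$, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Put $d=n+2\ell$ and $\mathcal L=\partial_r^2+(d-1)r^{-1}\partial_r$. Let $f$ and $z$ be the smooth even solutions of
\[
\mathcal Lf+(\varepsilon+i\sigma)f=0,\qquad \mathcal Lz+\varepsilon z=0,\qquad f(0)=z(0)=1,
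\]
and let $R_0$ be the first positive zero of $z$. The function $J=\im(\bar ff')$ satisfies $(r^{d-1}J)'=-\sigma r^{d-1}|f|^2$, so $J<0$ for $r>0$. Hence $\rho=|f|$ is positive. It solves
\begin{equation}\label{ode}
\mathcal L\rho+\varepsilon\rho=J^2\rho^{-3}.
\end{equation}
Keeping $J$ fixed, let $\tilde\rho$ solve \eqref{ode} with $\tilde\rho(0)=a>1$ and $\tilde\rho'(0)=0$, that is,
\[
\tilde\rho(r)=a+\int_0^rs^{1-d}\int_0^st^{d-1}\big(J^2\tilde\rho^{-3}-\varepsilon\tilde\rho\big)(t)\,dt\,ds .
\]
For $a$ close to $1$ this Volterra equation has a positive solution on $[0,R_0]$, which tends uniformly to $\rho$ as $a\to1$. It defines a smooth radial function, by elliptic regularity in $\mathbb R^d$.

If $w=\tilde\rho-\rho$ were positive on $[0,R_0)$, we would have $\mathcal Lw+\varepsilon w<0$ on $(0,R_0)$, and so
\[
0>\int_0^{R_0}z(\mathcal Lw+\varepsilon w)r^{d-1}dr=-R_0^{d-1}z'(R_0)w(R_0)\ge0 .
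\]
Therefore $\tilde\rho(R)=\rho(R)$ for some $R\in(0,R_0)$. Set
\[
\Omega=B(0,R),\qquad\tilde\sigma=\sigma\rho^2/\tilde\rho^2,\qquad \tilde f=\tilde\rho e^{i\theta},\qquad\theta'=J/\tilde\rho^2,
\]
with the additive constant in $\theta$ chosen so that $\tilde f(R)=f(R)$. Then
\[
e^{-i\theta}\mathcal L\tilde f=\mathcal L\tilde\rho-J^2\tilde\rho^{-3}+i\tilde\rho^{-1}r^{1-d}(r^{d-1}J)'=-(\varepsilon+i\tilde\sigma)\tilde\rho .
\]
Moreover $\tilde\sigma|\tilde f|^2=\sigma|f|^2$, $\tilde\sigma(R)=\sigma$ and $\tilde\sigma(0)\ne\sigma$.

Let $P$ be a homogeneous harmonic polynomial of degree $\ell$. Since $\Delta(f(|x|)P)=(\mathcal Lf)P$, the functions $fP$ and $\tilde fP$ solve the Helmholtz equations for $\sigma$ and $\tilde\sigma$. They have the same trace and give the same datum. If $n=3$, the components of $x\times\nabla P$ are again harmonic and homogeneous of degree $\ell$. The fields $f\,x\times\nabla P$ and $\tilde f\,x\times\nabla P$ are divergence free, so they solve the two Maxwell systems, with the same trace and the same datum. For $\ell\ge1$ these traces form a space of dimension $2\ell+1$.

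\smallskip
(2) Fix $x_0\in\omega$, and write $E_0=E_\sigma(x_0)$ and $q=\varepsilon+i\sigma$. For the plane wave $E_\sigma=(e^{i\sqrt qx_3},0,0)$, the function
\[
A(\xi)=|E_0|^2-2\sigma^2|q|^{-2}|E_0\cdot\xi|^2
\]
takes both signs on the unit sphere, because $\sigma>\varepsilon$. This remains true for all $h$ in a $C^1$-neighborhood of the tangential trace of that wave. Fix such an $h$ and a unit vector $\xi$ with $A(\xi)=0$, and write $E=E_\sigma$.

Suppose that the inequality holds. Apply it to $\tilde\sigma=\sigma+ts$, divide by $t$ and let $t\to0$. Since $E\ne0$ a.e., we obtain, for all real $s\in C_0^\infty(\omega)$,
\begin{equation}\label{lin}
\|sE\|\le C\big\|\,s|E|+2\sigma\re(\dot E\cdot\overline E)/|E|\,\big\|,
\end{equation}
where $\curl\curl\dot E-q\dot E=isE$ and $\dot E_T=0$. Take a real $\phi\in C_0^\infty(\mathbb R^3)$, $\phi\not\equiv0$, and for large $k$ put
\[
\phi_k=k^{3/4}\phi\big(k^{1/2}(x-x_0)\big),\qquad s_k=\phi_k\cos(k\xi\cdot x),\qquad \psi_k=k^{-1}\phi_k\sin(k\xi\cdot x).
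\]
In $L^2(\Omega)$ we have $\psi_k\to0$ and $\nabla\psi_k=s_k\xi+o(1)$, hence
\[
s_kE=(E_0\cdot\xi)\nabla\psi_k+\curl(\psi_k\,E_0\times\xi)+o(1).
\]
The last two terms tend to $0$ in the dual of $H_0(\curl,\Omega)$, and $(\curl\curl-q)\nabla\psi_k=-q\nabla\psi_k$. So for $s=s_k$ we have $\dot E=-iq^{-1}(E_0\cdot\xi)s_k\xi+o(1)$ in $L^2(\Omega)$. The function on the right of \eqref{lin} is then $s_kA(\xi)/|E_0|+o(1)=o(1)$. The left side tends to $|E_0|\|\phi\|_{L^2(\mathbb R^3)}/\sqrt2>0$, a contradiction.
\end{proof}

\appendix
\section{}

We shall use two known Carleman inequalities. Let $G=\{y\in\mathbb R^3;\;1/2<|y|<3\}$, $\varphi(y)=e^{\alpha(9-|y|^2)}$ and $\|w\|_\tau=\|e^{\tau\varphi}w\|_{L^2(G)}$. Let $P=\sum a_{jk}\partial_j\partial_k$ be uniformly elliptic in $G$, with real Lipschitz coefficients. There are $\alpha$, $C$ and $\tau_0$, depending only on the ellipticity constant and the $W^{1,\infty}$ norms of the $a_{jk}$, such that for $\tau\ge\tau_0$ and $w$ with compact support in $G$,
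\begin{align}
\tau^3\|w\|_\tau^2+\tau\|\nabla w\|_\tau^2&\le C\|Pw\|_\tau^2&&\text{if }w\in H^2,\label{C1}\\
\tau\|w\|_\tau^2+\tau^{-1}\|\nabla w\|_\tau^2&\le C\|g\|_\tau^2&&\text{if }w\in H^1,\ \Delta w=\dv g,\ g\in L^2.\label{C2}
\end{align}
See \cite[Chapter 2]{Ch} for \eqref{C1} and \cite{IP} for \eqref{C2}. Since $\Delta=\nabla\dv-\curl\curl$ on vector fields, \eqref{C2} gives
\begin{equation}\label{C3}
\tau\|X\|_\tau^2+\tau^{-1}\|\nabla X\|_\tau^2\le C\big(\|\dv X\|_\tau^2+\|\curl X\|_\tau^2\big)
\end{equation}
for $H^1$ fields $X$ with compact support in $G$. Div-curl inequalities of this kind were used for anisotropic Maxwell systems by Eller and Yamamoto \cite{EY}.

\begin{proof}[Proof of Theorem \ref{local}]
\textbf{Step 1.} Put $p=\re(\bar b\cdot W)$, $B=\curl W$ and $c=ie/q$. The divergence of \eqref{sys} is
\begin{equation}\label{divW}
\dv W=-c\cdot\nabla p-q^{-1}\big(\nabla q\cdot W+ip\dv e\big).
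\end{equation}
Insert this in $\Delta W=\nabla\dv W-qW-ipe$, and the result in
\[
\Delta p=\re\Big(\bar b\cdot\Delta W+2\sum_j\partial_j\bar b\cdot\partial_jW+\Delta\bar b\cdot W\Big).
\]
These identities hold in $H^{-2}_{\rm loc}$, because the coefficients are $C^2$. We obtain
\begin{equation}\label{Pp}
Pp:=\Delta p+\sum_{j,k}\re(\bar b_jc_k)\partial_j\partial_kp=LW .
\end{equation}
Here $L$ is a real-linear first order operator, whose leading coefficients are $C^1$ and whose other coefficients are continuous. The operator $P$ has real $C^2$ coefficients and is elliptic by \eqref{symb}.

We have $p\in L^2_{\rm loc}$ and $Pp\in H^{-1}_{\rm loc}$. Let $A$ be the symmetric coefficient matrix of $P$ and let $\phi$ be a cutoff function. Then $\dv(A\nabla(\phi p))\in H^{-1}$. By Friedrichs' commutator lemma, $\dv(A\nabla\,\cdot)$ maps the mollifications of $\phi p$ to a bounded subset of $H^{-1}$. So they are bounded in $H^1$, and $p\in H^1_{\rm loc}$. By \eqref{sys} and \eqref{divW}, the divergence and curl of $W$ and of $B$ are now in $L^2_{\rm loc}$. Hence $W,B\in H^1_{\rm loc}$, and \eqref{Pp} gives $p\in H^2_{\rm loc}$. With $X=(W,B)$, the operators $\dv$ and $\curl$ acting on each of the two fields, we have locally
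\begin{equation}\label{couple}
|Pp|\le C(|X|+|\nabla X|),\qquad |\dv X|+|\curl X|\le C(|X|+|\nabla p|).
\end{equation}

\textbf{Step 2.} Suppose that $W\not\equiv0$. Since $D$ is connected, there is a ball $B(z,r)\Subset D$ in which $W=0$ and whose boundary contains a point $x_1$ of the support of $W$. Replacing it by a smaller ball internally tangent at $x_1$, we may take $r\le1$ as small as we wish. Make the change of variables $x=z+ry$, keeping the names $p$ and $X$ for the transformed functions. They vanish for $|y|<1$, and \eqref{couple} becomes
\begin{equation}\label{scaled}
|P_rp|\le Cr(|X|+|\nabla X|),\qquad |\dv X|+|\curl X|\le C(|X|+|\nabla p|),\qquad |y|<3 .
\end{equation}
The constant $C$, and the ellipticity and Lipschitz bounds of the rescaled operator $P_r$, do not depend on $r$. The factor $r$ in \eqref{scaled} is what allows the two Carleman inequalities to be combined.

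Let $\chi\in C_0^\infty(B(0,3))$ be equal to $1$ on $B(0,2)$, let $\varphi_2$ be the value of $\varphi$ on $|y|=2$, and put
\[
\mathcal E=\tau\|\chi X\|_\tau^2+\tau^{-1}\|\nabla(\chi X)\|_\tau^2 .
\]
The derivatives of $\chi$ are supported where $\varphi\le\varphi_2$. For $\tau\ge\max(\tau_0,1)$, the inequalities \eqref{C1}, \eqref{C3} and \eqref{scaled} therefore give
\[
\|\nabla(\chi p)\|_\tau^2\le Cr^2\mathcal E+C'e^{2\tau\varphi_2},\qquad
\mathcal E\le C\|\nabla(\chi p)\|_\tau^2+C\tau^{-1}\mathcal E+C'e^{2\tau\varphi_2}.
\]
Here $C$ is independent of $r$ and $\tau$, and $C'$ is independent of $\tau$. Fixing $r$ small and then taking $\tau$ large, we obtain $\mathcal E\le C''e^{2\tau\varphi_2}$. Letting $\tau\to\infty$ shows that $X=0$ for $|y|<2$. Thus $W$ vanishes near $x_1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} G. S. Alberti, S. Sanna and M. Santacesaria, \emph{Inverse problems with a single random experiment}, arXiv:2612.13517.

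\bibitem{Al} G. Alessandrini, \emph{Global stability for a coupled physics inverse problem}, Inverse Problems 30 (2014), 075008.

\bibitem{ACGRT} H. Ammari, Y. Capdeboscq, F. de Gournay, A. Rozanova-Pierrat and F. Triki, \emph{Microwave imaging by elastic deformation}, SIAM J. Appl. Math. 71 (2011), 2112--2130.

\bibitem{AGJN} H. Ammari, J. Garnier, W. Jing and L. H. Nguyen, \emph{Quantitative thermo-acoustic imaging: an exact reconstruction formula}, J. Differential Equations 254 (2013), 1375--1395.

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BRUZ} G. Bal, K. Ren, G. Uhlmann and T. Zhou, \emph{Quantitative thermo-acoustics and related problems}, Inverse Problems 27 (2011), 055007.

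\bibitem{BZ} G. Bal and T. Zhou, \emph{Hybrid inverse problems for a system of Maxwell's equations}, Inverse Problems 30 (2014), 055013.

\bibitem{Ch} M. Choulli, \emph{Applications of elliptic Carleman inequalities to Cauchy and inverse problems}, SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{CT1} M. Choulli and F. Triki, \emph{New stability estimates for the inverse medium problem with internal data}, SIAM J. Math. Anal. 47 (2015), 1778--1799.

\bibitem{CT2} M. Choulli and F. Triki, \emph{H\"older stability for an inverse medium problem with internal data}, arXiv:1712.04636.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem{EY} M. Eller and M. Yamamoto, \emph{A Carleman inequality for the stationary anisotropic Maxwell system}, J. Math. Pures Appl. 86 (2006), 449--462.

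\bibitem{FG} D. G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992), 339--346.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{IP} O. Yu. Imanuvilov and J.-P. Puel, \emph{Global Carleman estimates for weak solutions of elliptic nonhomogeneous Dirichlet problems}, Int. Math. Res. Not. (2003), no. 16, 883--913.

\bibitem{JP} Ph. Jaming and S. P\'erez-Esteva, \emph{The phase retrieval problem for solutions of the Helmholtz equation}, Inverse Problems 33 (2017), 105007.

\bibitem{KV} R. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. 37 (1984), 289--298.

\bibitem{LNW} C.-L. Lin, G. Nakamura and J.-N. Wang, \emph{Quantitative uniqueness for second order elliptic operators with strongly singular coefficients}, Rev. Mat. Iberoam. 27 (2011), 475--491.

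\bibitem{Tr} F. Triki, \emph{Uniqueness and stability for the inverse medium problem with internal data}, Inverse Problems 26 (2010), 095014.

\end{thebibliography}

\end{document}
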